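\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\om{\omega}
\def\ck{\omega_1^{CK}}
\def\KO{\mathcal{O}}
\def\upto{\mathord{\upharpoonright}}
\def\ZFCm{\mathsf{ZFC}^-}
\DeclareMathOperator{\Next}{Next}

\title{Coding reals into pairs from an analytic set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that if $\om_1^x$ is unbounded on an analytic set $A$, then every real is hyperarithmetic in two members of $A$.
Veli\v{c}kovi\'c and Woodin proved this with four members, and two is optimal unless every real is constructible.
We also refute a local version of their theorem proposed by Yu, and prove one with a larger bound.
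\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

A large analytic set need not carry much information: think of a perfect set of mutually generic reals.
Veli\v{c}kovi\'c and Woodin \cite{VW98} found that this changes when its members compute long well-orderings.
Call a set of reals $A$ {\em unbounded} if $\sup\{\om_1^x:x\in A\}=\om_1$, where $\om_1^x$ is the least ordinal with no $x$-computable copy.
They proved that if $A$ is analytic and unbounded, then for every real $z$ there are $x_0,\dots,x_3\in A$ with
\[
z\leq_h x_0\oplus x_1\oplus x_2\oplus x_3,
\]
where $\leq_h$ is hyperarithmetic reducibility.
One consequence is that if the reals of an inner model $M$ form an analytic set, then either $\om_1^M$ is countable or $M$ contains every real.
The force of the theorem is that the reduction has no access to a code for $A$.

Yu \cite[Section 4]{Open25} asked two questions about this result.
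The first is whether it has a recursion-theoretic proof.
The second is whether its hypothesis can be localized: if $A$ is $\Sigma^1_1(y)$, is it enough that some $x\in A$ has $\om_1^x>\om_1^y$?
In this paper we answer both, and we determine how many members of $A$ are needed.

Our main result, Theorem \ref{thm: main}, implies that two members suffice.
In fact, every sufficiently large hyperdegree is the join of two members of $A$.
Only one of the two depends on the real being coded.
The other serves as a ruler, and can be any real which computes a long enough well-ordering.
The proof is a direct construction, hyperarithmetic in its data, and we offer it in answer to the first question.
In Section \ref{se: one} we check that one member suffices for all unbounded analytic sets exactly when every real is constructible.

Coding by the order in which several unbounded sequences jump is the idea behind the coding theorems of \cite{VW98}, where, for instance, three members of a superperfect set are used to code an arbitrary real.
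A related coding into perfect sets is due to Groszek and Slaman \cite{GS98}.
We use a single sequence of ordinals, and compare the size of its terms with the integers that name them on the ruler.
Playing a well-ordering against a second ordering of the same set is a device that goes back to Sierpi\'nski \cite{Sie33}.
More is known when the parameter is available to the reduction.
Martin \cite{Mar76} proved that every uncountable $\Delta^1_1$ set meets every hyperdegree above that of Kleene's $\KO$, and Chong and Yu \cite{CY15} proved that each of these hyperdegrees is the join of two members of any uncountable $\Sigma^1_1$ set.
Relativizing these results puts $y$ into the join, which is what we must avoid.

The answer to the second question is negative, and no bound that depends only on $\om_1^y$ can replace $\om_1^y$.
For each countable ordinal $\gamma$, Theorem \ref{thm: counter} gives a real $y$ with $\om_1^y=\ck$ and a $\Pi^0_1(y)$ class which has a member $x$ with $\om_1^x>\gamma$, but for which some real is not hyperarithmetic in any finite set of members.
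There is nevertheless a correct local version.
It is enough that some $x\in A$ has $\om_1^x>\beta(y)$, where $\beta(y)$ is the ordinal of ramified analysis relative to $y$ (Corollary \ref{co: local}).
We do not claim that this bound is the least possible one.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Two reals}\label{se: two}

The coding takes place on a tree of finite approximations to a member of $A$ and to the rank function of an ordering that it computes.
We first state what we need from this tree and derive the theorem.
The tree is built in Section \ref{se: tree}.

We use basic hyperarithmetic theory as in \cite{Sac90}.
In particular, the reals hyperarithmetic in $x$ are those in the admissible set $L_{\om_1^x}[x]$, and they include all $\Sigma^1_1(x)$ singletons.
By $\ZFCm$ we mean $\mathsf{ZFC}$ without the power set axiom, formulated with collection.

\begin{definition}
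For a real $y$, let $\beta(y)$ be the least ordinal $\alpha$ such that $L_\alpha[y]$ satisfies $\ZFCm$ and ``every set is countable.''
\end{definition}

This ordinal exists and is countable, by condensation applied to $L_{\om_1^{L[y]}}[y]$.

%%%%%%%%%%%%%%%%
\subsection{Nodes}\label{sse: nodes}

Fix a real $y$, let $\alpha=\beta(y)$, and let $A$ be a $\Sigma^1_1(y)$ set with
\[
\sup\{\om_1^x:x\in A\}\geq\alpha.
\]
The set of pairs $(x,<)$ such that $x\in A$ and $<$ is an $x$-computable linear ordering of $\om$ is $\Sigma^1_1(y)$.
So there is a $y$-computable tree $T\subseteq\om^{<\om}$ whose paths are the interleavings of such pairs with witnesses to their membership.
We write $(x_p,<_p)$ for the pair given by $p\in[T]$.
Each bit of $x_p$ and of $<_p$ is read off a finite part of $p$.

A {\em node} is a pair $s=(\sigma,\tau)$, where $\sigma\in\om^{<\om}$ and $\tau\in(\alpha\cup\{\infty\})^{<\om}$ have the same length $|s|$.
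We think of $\sigma$ as an initial segment of some $p\in[T]$, and of $\tau(n)$ as the rank of $n$ in $<_p$.
The symbol $\infty$, which is not an ordinal, says that $n$ has no rank below $\alpha$.
An ordinal {\em occurs} in $s$ if it is a value of $\tau$, and $s$ is {\em below} $\delta$ if all the ordinals that occur in it are less than $\delta$.

Given a tree $S$ of nodes and $s=(\sigma,\tau)\in S$, let
\[
\Next(s)=\{\xi<\alpha:(\exists m)\ (\sigma^\frown m,\tau^\frown\xi)\in S\}.
\]
We say that $s$ is {\em splitting} if $\Next(s)$ is unbounded in $\alpha$.

Lemma \ref{le: tree} provides a nonempty tree $S$ of nodes and an unbounded set $C\subseteq\alpha$ of limit ordinals, both definable over $L_\alpha[y]$, with the following properties.

\begin{enumerate}\renewcommand{\theenumi}{S\arabic{enumi}}
\item \label{S1} Let $(p,f)$ be an infinite path through $S$ such that every $\xi<\alpha$ is a value of $f$.
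Then $p\in[T]$, and $f$ maps an initial segment of $(\om,<_p)$ isomorphically onto $\alpha$ and is equal to $\infty$ elsewhere.
\item \label{S2} If $\delta\in C$, $\xi<\delta$, and $s\in S$ is below $\delta$, then $s$ has a splitting extension in $S$ which is below $\delta$ and in which $\xi$ occurs.
\item \label{S3} If $\delta\in C$ and $s\in S$ is splitting and below $\delta$, then $\Next(s)\cap\delta$ is unbounded in $\delta$.
\end{enumerate}

The last property has no analogue for superperfect subtrees of $\om^{<\om}$.
It gives us infinitely many choices for the next ordinal inside a bounded interval.

%%%%%%%%%%%%%%%%
\subsection{The coding}

Fix a bijection $\nu\colon\alpha\to\om$.
We call $\nu(\xi)$ the {\em name} of $\xi$, and we define the {\em level} of $\xi$ to be
\[
\lambda(\xi)=\min\{\nu(\eta):\xi<\eta<\alpha\}.
\]
The function $\lambda$ is non-decreasing.
It is unbounded, because $\alpha$ is a limit ordinal and only finitely many ordinals have names below a given number.
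If $\delta<\alpha$ is a limit ordinal, then $\lambda(\xi)\leq\nu(\delta)$ for all $\xi<\delta$.
Thus $\lambda$ is constant on a final segment of $\delta$, and we denote this constant value by $\lambda^-(\delta)$.
The function $\lambda^-$ is non-decreasing and unbounded on $C$.

We will build a path on which the level reaches a new record only when we decide that it should.
Each bit is coded by whether the name of one record-setting ordinal exceeds the level of the next.

\begin{lemma}\label{le: coding}
For every $z\in2^\om$ there are a path $(p,f)$ through $S$ and numbers $n_0<n_1<\cdots$ with $f(n_j)\neq\infty$ such that
\begin{enumerate}
\item \label{c1} every $\xi<\alpha$ is a value of $f$;
\item \label{c2} $n_{j+1}$ is the least $n>n_j$ with $f(n)\neq\infty$ and $\lambda(f(n))>\lambda(f(n_j))$;
\item \label{c3} $z(j)=1$ if and only if $\nu(f(n_j))>\lambda(f(n_{j+1}))$.
\end{enumerate}
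\end{lemma}

\begin{proof}
We define splitting nodes $s_0\subseteq s_1\subseteq\cdots$ in $S$ and ordinals $\delta_j\in C$ so that
\begin{equation}\tag{$*$}
\lambda(\xi)<\lambda^-(\delta_j)\quad\text{for every $\xi$ that occurs in $s_j$.}
\end{equation}
Since $\lambda$ is non-decreasing, $(*)$ implies that $s_j$ is below $\delta_j$.
To begin, use (\ref{S2}) to get a splitting node $s_0$, and take $\delta_0\in C$ large enough.

Suppose we have $s_j$ and $\delta_j$.
By (\ref{S3}), the set
\[
X_j=\{\xi\in\Next(s_j)\cap\delta_j:\lambda(\xi)=\lambda^-(\delta_j)\}
\]
is infinite, so its members have arbitrarily large names.
We choose $\xi_j\in X_j$ and $\delta_{j+1}\in C$, in an order that depends on $z(j)$.
\begin{itemize}
\item If $z(j)=0$, first choose any $\xi_j\in X_j$.
Then choose $\delta_{j+1}$ so that $\lambda^-(\delta_{j+1})$ exceeds both $\lambda^-(\delta_j)$ and $\nu(\xi_j)$.
\item If $z(j)=1$, first choose $\delta_{j+1}$ with $\lambda^-(\delta_{j+1})>\lambda^-(\delta_j)$.
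Then choose $\xi_j\in X_j$ with $\nu(\xi_j)>\lambda^-(\delta_{j+1})$.
\end{itemize}
Take an immediate successor of $s_j$ in $S$ whose last ordinal entry is $\xi_j$.
It is below $\delta_j$.
Applying (\ref{S2}) finitely many times, extend it to a splitting node $s_{j+1}$, still below $\delta_j$, in which every $\xi<\delta_j$ with $\nu(\xi)\leq j$ occurs.
The ordinals in $s_{j+1}$ have level at most $\lambda^-(\delta_j)<\lambda^-(\delta_{j+1})$, so $(*)$ is preserved.

Let $(p,f)$ be the union of the nodes $s_j$, and let $n_j=|s_j|$, so that $f(n_j)=\xi_j$.
The numbers $\lambda^-(\delta_j)$ increase strictly, and $\lambda$ is bounded on each proper initial segment of $\alpha$.
Hence the ordinals $\delta_j$ are increasing and cofinal in $\alpha$, which gives (\ref{c1}).
If $n_j<n<n_{j+1}$ and $f(n)\neq\infty$, then $f(n)<\delta_j$, and so
\[
\lambda(f(n))\leq\lambda^-(\delta_j)=\lambda(f(n_j))<\lambda^-(\delta_{j+1})=\lambda(f(n_{j+1})).
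\]
This proves (\ref{c2}).
Finally, (\ref{c3}) holds by the choice of $\xi_j$ and $\delta_{j+1}$.
\end{proof}

%%%%%%%%%%%%%%%%
\subsection{The theorem}

\begin{theorem}\label{thm: main}
Let $A$ be a $\Sigma^1_1(y)$ set with $\sup\{\om_1^x:x\in A\}\geq\beta(y)$, and let $r$ be any real with $\om_1^r>\beta(y)$.
Then, for every $z\geq_h y\oplus r$, there is $x\in A$ such that
\[
x\oplus r\equiv_h z.
\]
\end{theorem}

\begin{proof}
We may assume that $z\in 2^\om$.
Let $\prec$ be an $r$-computable well-ordering of $\om$ of type $\alpha=\beta(y)$, and let $\nu\colon\alpha\to(\om,\prec)$ be the isomorphism.
Apply Lemma \ref{le: coding} with this $\nu$.
By (\ref{S1}) we have $p\in[T]$.
Let $x=x_p$, so that $x\in A$ and $<_p$ is computable in $x$.

By (\ref{S1}) again, there is an isomorphism $\pi$ from $(\om,\prec)$ onto an initial segment of $(\om,<_p)$, and it satisfies $f(\pi(\nu(\xi)))=\xi$.
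There is only one such isomorphism, because $\prec$ is a well-ordering, and being one is arithmetic in $x\oplus r$.
Therefore $\pi\leq_h x\oplus r$.
Now $f(n)\neq\infty$ if and only if $n$ is in the range of $\pi$, and in that case
\[
\nu(f(n))=\pi^{-1}(n)
\quad\text{and}\quad
\lambda(f(n))=\min\{m\in\om:\pi^{-1}(n)\prec m\},
\]
the minimum being taken in the usual ordering of $\om$.
Starting from the number $n_0$, parts (\ref{c2}) and (\ref{c3}) of the lemma thus define $z$ arithmetically from $\pi\oplus r$.
So $z\leq_h x\oplus r$.

For the other reduction, note that $\om_1^z>\alpha$.
The admissible set $L_{\om_1^z}[z]$ contains $y$, $\nu$ and $L_{\alpha+1}[y]$, and hence also $S$ and $C$.
In the proof of the lemma, let each choice be the least one available in the canonical well-ordering of $L_\alpha[y]$.
The construction is then a $\Sigma$-recursion on $\om$ inside $L_{\om_1^z}[z]$.
Thus $p$ belongs to this set, and $x\leq_h z$.
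\end{proof}

\begin{corollary}\label{co: local}
Let $A$ be a $\Sigma^1_1(y)$ set which has a member $x_0$ with $\om_1^{x_0}>\beta(y)$.
Then every hyperdegree above that of $y\oplus x_0$ contains $x_0\oplus x_1$ for some $x_1\in A$.
In particular, every real is hyperarithmetic in two members of $A$.
This applies to every unbounded analytic set.
\end{corollary}

\begin{proof}
Take $r=x_0$ in the theorem.
For an arbitrary real $z$, apply it to $z\oplus y\oplus x_0$.
The last sentence holds because $\beta(y)$ is countable.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{One real}\label{se: one}

A standard mutual genericity argument identifies the reals for which a single member is always enough.

\begin{theorem}\label{thm: one}
A real $z$ is constructible if and only if every unbounded analytic set has a member $x$ with $z\leq_h x$.
\end{theorem}

\begin{proof}
If $z\in L$, then $z\in L_\gamma$ for some countable $\gamma$.
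Whenever $\om_1^x>\gamma$, we have $z\in L_{\om_1^x}[x]$, and so $z\leq_h x$.

Suppose that $z\notin L$.
The set $\{x:z\not\leq_h x\}$ is $\Sigma^1_1(z)$, and we claim that it is unbounded.
Given an infinite $\gamma<\om_1$, take a countable $\theta>\gamma$ with $L_\theta\models\ZFCm$.
Let $g_0$ and $g_1$ be mutually generic over $L_\theta$ for the collapse of $\gamma$ to $\om$, and let $x_i\in L_\theta[g_i]$ be a well-ordering of $\om$ of type $\gamma$.
Every real hyperarithmetic in $x_i$ lies in $L_\theta[g_i]$, and every real that lies in both extensions is in $L_\theta$.
So $z\not\leq_h x_i$ for some $i<2$, while $\om_1^{x_i}>\gamma$.
\end{proof}

\begin{corollary}
The least number that can replace four in the Veli\v{c}kovi\'c--Woodin theorem is one if every real is constructible, and two otherwise. \qed
\end{corollary}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A counterexample}\label{se: counter}

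This section answers Yu's second question.
It does not depend on the previous two.

\begin{theorem}\label{thm: counter}
For every countable ordinal $\gamma$ there are a real $y$ with $\om_1^y=\ck$, a $\Pi^0_1(y)$ class $A\subseteq2^\om$, and a countable ordinal $\theta$ such that
\begin{enumerate}
\item \label{t1} some $x\in A$ has $\om_1^x>\gamma$;
\item \label{t2} $\om_1^{x_1\oplus\cdots\oplus x_k}\leq\theta$ for all $k$ and all $x_1,\dots,x_k\in A$.
\end{enumerate}
In particular, a well-ordering of $\om$ of type $\theta$ is not hyperarithmetic in any finite set of members of $A$.
\end{theorem}

Each member of $A$ will contain a guess at the well-founded part of a Harrison ordering.
The bits of the guess are separated by stretches of generic bits.
As long as the guess includes only well-founded points, the lengths of these stretches can be recovered, and the guess can be read.
Once it includes an ill-founded point, the stretches become so long that the whole real is generic.

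We need the following classical facts, which hold for all reals $u$ and $w$.
See \cite{Sac90} for the first two, \cite{Gao09} for the third, and \cite{Tho67} for the last two.

\begin{enumerate}\renewcommand{\theenumi}{H\arabic{enumi}}
\item \label{H1} (Spector) If $\om_1^w>\ck$, then $\KO\leq_h w$.
\item \label{H2} (Kreisel) If $P\subseteq\om^2$ is $\Pi^1_1(u)$ and $\forall n\exists m\,P(n,m)$, then there is a function $e\leq_h u$ with $\forall n\,P(n,e(n))$.
\item \label{H3} The Gandy--Harrington topology, generated by the $\Sigma^1_1(u)$ sets, satisfies the Baire category theorem.
The set $\{v:\om_1^{u\oplus v}=\om_1^u\}$ is open and dense in it.
\item \label{H4} The set $\{v\in2^\om:\om_1^{u\oplus v}=\om_1^u\}$ is comeager in the usual topology.
\item \label{H5} There is a real $v$ with $\om_1^v=\ck$ and $w\leq_h v\oplus\KO$.
\end{enumerate}

By (\ref{H5}), fix $u$ with $\om_1^u=\ck$ and $\om_1^{u\oplus\KO}>\gamma$.
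Let $\theta=\om_1^{\KO^u}$.

%%%%%%%%%%%%%%%%
\subsection{The lengths}

By (\ref{H4}), for each $k\geq1$ there is a countable family $\mathcal D_k$ of dense open subsets of $(2^\om)^k$ such that
\[
(v_1,\dots,v_k)\in\bigcap\mathcal D_k
\quad\Longrightarrow\quad
\om_1^{\KO^u\oplus v_1\oplus\cdots\oplus v_k}=\theta.
\]
Let $D\in\mathcal D_k$.
For each $n$ there are a number $h_D(n)>n$ and functions $\rho_1,\dots,\rho_k\colon[n,h_D(n))\to2$ such that $(v_1,\dots,v_k)\in D$ whenever each $v_j$ extends $\rho_j$.
To find them, treat the $2^{nk}$ possible tuples of restrictions to $n$ one after another.
Let $h^*_D(n)$ be the result of applying $h_D$ to $n+1$ exactly $2^{n+1}+2^{(n+1)k}$ times.

Let $<_H$ be a computable linear ordering of $\om$ whose well-founded part $W$ has order type $\ck$ \cite{Har68}.
The set $W$ is $\Pi^1_1$ and is a proper initial segment.
For $b\in W$, define by recursion
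\[
J_b=\Big(u\oplus\bigoplus_{a<_Hb}J_a\Big)'.
\]
Let $E_b(n)$ be $n$ plus the sum of all the convergent values $\varphi_e^{J_b}(m)$ with $e,m\leq n$.
Then $E_b$ is strictly increasing, is computable in $J_b'$, and eventually dominates every $J_b$-computable function.
So $E_a\leq^*E_b$ whenever $a<_Hb$ are in $W$, where $\leq^*$ is eventual domination.
As $\om_1^u=\ck$, each function hyperarithmetic in $u$ is computable in some $J_b$, and is thus eventually dominated by some $E_b$.
Jump hierarchies along well-orderings are unique, so the relation ``$b\in W$ and $E_b(n)=m$'' is $\Pi^1_1(u)$.

We extend the family $E_b$ to the ill-founded points.

\begin{lemma}\label{le: lengths}
There is a sequence $F=(F_b)_{b\in\om}$ of strictly increasing functions such that $\om_1^{u\oplus F}=\ck$, $F_b=E_b$ for all $b\in W$, and, for all $b\notin W$ and $D\in\bigcup_k\mathcal D_k$, there are infinitely many $n$ with $F_b(n)>h^*_D(n)$.
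\end{lemma}

\begin{proof}
Let $K$ be the set of sequences $F$ of strictly increasing functions such that $F_b=E_b$ for all $b\in W$, and $F_a\leq^*F_b$ for all $a<_Hb$.
It is $\Sigma^1_1(u)$, as the $\Pi^1_1(u)$ relation above is used only as a hypothesis.
It is nonempty, as we may use a single function dominating all the $E_a$ for every $b\notin W$.

Fix $b\notin W$, a function $h$, and a number $n_0$.
We claim that the set of $F\in K$ with $F_b(n)>h(n)$ for some $n\geq n_0$ is dense in $K$ for the Gandy--Harrington topology.
Suppose that a nonempty $\Sigma^1_1(u)$ set $U\subseteq K$ misses it.
Since each $F_b$ is increasing, for every $n$ there is $m$ such that $F_b(n)<m$ for all $F\in U$.
By (\ref{H2}), there is $e\leq_h u$ with $F_b(n)<e(n)$ for all $n$ and all $F\in U$.
Take $a\in W$ with $e\leq^*E_a$.
Then $a<_Hb$, so $e\leq^*F_b$ for every $F\in U$, a contradiction.

These sets are also open.
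By (\ref{H3}), some $F\in K$ with $\om_1^{u\oplus F}=\om_1^u$ lies in the countably many of them for which $h$ is one of the functions $h^*_D$.
\end{proof}

%%%%%%%%%%%%%%%%
\subsection{The class}

Fix $F$ as in the lemma.
Define $\ell\colon2^{<\om}\to\om$ as follows.
The empty string has $\ell$-value $0$.
If $\sigma$ is nonempty and $\sigma^-$ is its immediate predecessor, let
\[
\ell(\sigma)=\max\big(\{\ell(\sigma^-)+1\}\cup\{F_b(\ell(\sigma^-)):b<|\sigma|,\ \sigma(b)=1\}\big),
\]
and call the interval $[\ell(\sigma^-),\ell(\sigma))$ the {\em block} of $\sigma$.
For each $g\in2^\om$, the blocks of the nonempty initial segments of $g$ partition $\om$.

Given $G\colon2^{<\om}\times\om\to2$ and $g\in2^\om$, define $c_g\in 2^\om$ by $c_g(m)=G(\sigma,m)$, where $\sigma$ is the initial segment of $g$ whose block contains $m$.
Let $x_g$ be obtained from $c_g$ by writing $g$ on the first positions of the blocks.
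That is,
\[
x_g(\ell(g\upto i))=g(i)\quad\text{for all $i$,}
\]
and $x_g$ agrees with $c_g$ everywhere else.

\begin{lemma}\label{le: generic}
Let $D\in\mathcal D_k$, $b\notin W$, and let $d>b$ be a natural number.
There is a dense open set of $G$ for which the following holds.
Suppose that $g_1,\dots,g_k\in2^\om$ have pairwise distinct restrictions to $d$, and that for each $j$, either $v_j=c_{g_j}$, or else $g_j(b)=1$ and $v_j=x_{g_j}$.
Then $(v_1,\dots,v_k)\in D$.
\end{lemma}

\begin{proof}
Suppose that finitely many values $G(\sigma,m)$ have been fixed.
We fix finitely many more so as to guarantee the conclusion.
Choose $n$ larger than all these $m$, and larger than $\ell(\sigma)$ for all $\sigma$ of length $d$, such that $F_b(n)>h^*_D(n)$.
Let $B$ be the set of strings whose block contains $n$.
Every $g\in2^\om$ extends exactly one member of $B$.
The members of $B$ have length greater than $d$ and at most $n+1$, so $|B|\leq2^{n+1}$.

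Iterating $h_D$ from $n+1$, we get $2^{n+1}+2^{(n+1)k}$ disjoint intervals of the form $[m,h_D(m))$, all lying strictly between $n$ and $F_b(n)$.
Discard those that contain $\ell(\sigma)$ for some $\sigma\in B$.
Enough remain to give each $k$-tuple of distinct members of $B$ an interval of its own.
Suppose that $(\sigma_1,\dots,\sigma_k)$ gets the interval $Z$, and let $\rho_1,\dots,\rho_k\colon Z\to2$ be as in the definition of $h_D$.
Set $G(\tau,m)=\rho_j(m)$ whenever $m\in Z$, $\tau\supseteq\sigma_j$, and $m$ is in the block of $\tau$.
These are finitely many new values.
They do not conflict, since the intervals are disjoint and the $\sigma_j$ are pairwise incomparable.

Now let $g_j$ and $v_j$ be as in the statement, and let $\sigma_j\in B$ be the initial segment of $g_j$.
These strings are distinct because they are longer than $d$.
Let $Z$ and $\rho_j$ be the interval and functions assigned to them.
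Then $c_{g_j}$ extends $\rho_j$.
Suppose that $g_j(b)=1$.
The first block along $g_j$ that starts after $n$ starts at $\ell(\sigma_j)$, which is not in $Z$.
The next one starts at or after $F_b(\ell(\sigma_j))>F_b(n)$.
So no block along $g_j$ starts in $Z$, and $x_{g_j}$ also extends $\rho_j$.
Hence each $v_j$ extends $\rho_j$, and the tuple is in $D$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: counter}]
By (\ref{H4}), we can choose $G$ in all the dense open sets of Lemma \ref{le: generic} so that $y=u\oplus F\oplus G$ satisfies $\om_1^y=\om_1^{u\oplus F}=\ck$.
Identifying sets with their characteristic functions, let
\[
A=\{u\oplus x_I: I\subseteq\om\text{ is an initial segment of }<_H\}.
\]
This is the image of a $\Pi^0_1$ class under a total $y$-computable map on $2^\om$, so it is a $\Pi^0_1(y)$ class.

For (\ref{t1}), let $x=u\oplus x_W$.
Call a string $\sigma$ {\em sound} if $\sigma(b)=1$ implies $b\in W$.
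For sound $\sigma$, the value $\ell(\sigma)$ is computed from finitely many values of the functions $E_b$.
So the relation ``$\sigma$ is sound and $\ell(\sigma)=m$'' is $\Pi^1_1(u)$, and the set
\[
Q=\{\sigma:\sigma\text{ is sound and }(\forall i<|\sigma|)\ x_W(\ell(\sigma\upto i))=\sigma(i)\}
\]
is $\Pi^1_1(x)$.
By induction on length, $Q$ consists exactly of the initial segments of the characteristic function of $W$.
Thus both $W$ and its complement are $\Pi^1_1(x)$, and $W\leq_h x$.
Since $(W,<_H)$ has type $\ck$, we get $\om_1^x>\ck$.
By (\ref{H1}), $u\oplus\KO\leq_h x$, and therefore $\om_1^x>\gamma$.

For (\ref{t2}), let $I_1,\dots,I_k$ be distinct initial segments.
Let $v_j=c_{I_j}$ if $I_j\subseteq W$, and let $v_j=x_{I_j}$ otherwise.
Initial segments are linearly ordered by inclusion, so there is $b\notin W$ which belongs to every $I_j$ not contained in $W$.
Take $d>b$ such that the $I_j$ have distinct restrictions to $d$.
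By the choice of $G$, the tuple $(v_1,\dots,v_k)$ is in $\bigcap\mathcal D_k$.

If $I_j\subseteq W$, then $I_j$ is either computable or equal to $W$.
In both cases, $\KO^u$ computes $I_j$ and the sequence $(\ell(I_j\upto i))_{i\in\om}$, so $x_{I_j}\leq_T\KO^u\oplus v_j$.
It follows that the join of the reals $u\oplus x_{I_j}$ is computable in $\KO^u\oplus v_1\oplus\cdots\oplus v_k$.
The definition of $\mathcal D_k$ now gives the bound $\theta$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The tree of ranks}\label{se: tree}

It remains to build the tree $S$ and the set $C$.
We return to the notation of Section \ref{sse: nodes}, and write $M=L_\alpha[y]$.

We will use the following closure principle three times.
If $h$ is a partial function, definable over $M$, which takes a node and an ordinal to an ordinal, then there are arbitrarily large limit ordinals $\delta<\alpha$ that are {\em closed under} $h$.
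By this we mean that $h(s,\xi)<\delta$ whenever it is defined, $s$ is below $\delta$, and $\xi<\delta$.
Indeed, the nodes below an ordinal $\gamma$ form a set in $M$, so replacement bounds the values of $h$ on arguments below $\gamma$.
We iterate this $\om$ times inside $M$ and take the supremum.
The same applies to functions of a node alone.

%%%%%%%%%%%%%%%%
\subsection{Realized nodes}

For $\gamma<\alpha$, say that $p\in[T]$ is {\em $\gamma$-long} if $<_p$ has an initial segment of type $\gamma$.
In that case, let $f_p^\gamma$ be the function that maps this segment isomorphically onto $\gamma$ and is equal to $\infty$ elsewhere.
For $p\in M$, these notions are absolute to $M$.

\begin{definition}
A node $s$ is {\em $\gamma$-realized} if $s=(p\upto|s|,f_p^\gamma\upto|s|)$ for some $\gamma$-long $p\in[T]\cap M$.
Let $S$ be the set of nodes $s$ that are $\gamma$-realized for every $\gamma<\alpha$ such that $s$ is below $\gamma$.
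\end{definition}

The set $S$ is definable over $M$.
Observe that
\begin{equation}\tag{$\dagger$}
\text{if $s$ is below $\gamma$ and is $\delta$-realized for some $\delta\geq\gamma$, then $s$ is $\gamma$-realized,}
\end{equation}
with the same witness $p$.
It follows that $S$ is closed under initial segments.

\begin{lemma}\label{le: nonempty}
The empty node is in $S$.
\end{lemma}

\begin{proof}
Let $\gamma<\alpha$ be infinite.
Some $x\in A$ has $\om_1^x>\gamma$, so there is a $\gamma$-long path through $T$.
As $\gamma$ is countable in $M$, the existence of such a path is a $\Sigma^1_1$ statement with parameters in $M$.
By Mostowski absoluteness there is one in $M$.
Finite $\gamma$ are covered by $(\dagger)$.
\end{proof}

\begin{lemma}\label{le: occurs}
For every $s\in S$ and $\xi<\alpha$, there is an extension of $s$ in $S$ in which $\xi$ occurs.
\end{lemma}

\begin{proof}
For each node $t\notin S$, let $h(t)$ be the least $\gamma$ such that $t$ is below $\gamma$ but is not $\gamma$-realized.
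Choose $\delta>\xi$ closed under $h$ such that $s$ is below $\delta$.
Let $p$ witness that $s$ is $\delta$-realized.
For every $k$, the node $t=(p\upto k,f_p^\delta\upto k)$ is below $\delta$ and is $\delta$-realized.
If $t$ were not in $S$, we would have $h(t)<\delta$, and $t$ would be $h(t)$-realized by $(\dagger)$.
So all these nodes are in $S$.
For large $k$, they extend $s$ and $\xi$ occurs in them.
\end{proof}

%%%%%%%%%%%%%%%%
\subsection{Splitting}

\begin{lemma}\label{le: splitting}
Every $s\in S$ has a splitting extension in $S$.
\end{lemma}

\begin{proof}
Suppose not.
For each $t\in S$ extending $s$, let $h(t)=\sup\Next(t)<\alpha$.
Choose $\delta<\alpha$ closed under $h$ such that $s$ is below $\delta$.
By induction on length, every extension of $s$ in $S$ is below $\delta$.
This contradicts Lemma \ref{le: occurs} for $\xi=\delta$.
\end{proof}

\begin{lemma}\label{le: tree}
There is an unbounded set $C\subseteq\alpha$ of limit ordinals, definable over $M$, such that $S$ and $C$ satisfy {\rm(\ref{S1})--(\ref{S3})}.
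\end{lemma}

\begin{proof}
Let $s\in S$ and $\xi<\alpha$.
By Lemmas \ref{le: occurs} and \ref{le: splitting}, $s$ has a splitting extension in which $\xi$ occurs.
Let $h(s,\xi)$ be the least $\gamma$ such that some such extension is below $\gamma$ and, if $s$ is splitting, $\Next(s)$ has a member strictly between $\xi$ and $\gamma$.
Let $C$ be the set of limit ordinals below $\alpha$ that are closed under $h$.
Then $C$ is unbounded and definable over $M$, and (\ref{S2}) and (\ref{S3}) hold.

For (\ref{S1}), let $(p,f)$ be a path through $S$ such that every $\xi<\alpha$ is a value of $f$.
Every initial segment of $p$ is in $T$, so $p\in[T]$.
Suppose that $m<_pn$ and $f(n)\neq\infty$.
Take $k>m,n$ so large that $p\upto k$ determines that $m<_pn$.
The node $(p\upto k,f\upto k)$ is $\gamma$-realized for some $\gamma$, say by $q$.
Then $m<_qn$ and $f_q^\gamma(n)=f(n)$ is an ordinal.
So $f(m)=f_q^\gamma(m)$ is a smaller ordinal.
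Thus $\{n:f(n)\neq\infty\}$ is an initial segment of $<_p$ on which $f$ is strictly increasing, and by assumption $f$ maps it onto $\alpha$.
\end{proof}

\end{document}
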